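\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\arxiv}[1]{{\tt arXiv:#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\fHom}{\mathfrak{Hom}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\piSCAT}{\Pi\text{-}\mathfrak{SCat}}

\begin{document}

\title{Monoidal supercategories via the regular representation}
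\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan and Ellis proved that the $\Pi$-envelope of a 2-supercategory is
universal, and that $\Pi$-2-supercategories are equivalent to
$\Pi$-2-categories. We give a short proof of their theorem, over any
commutative ring and with no strictness assumptions. The odd 2-morphisms to be
adjoined to a $\Pi$-2-category are found inside its regular representation,
where the super interchange law already holds. One closure lemma cuts them out,
and the same lemma, applied to a graph, lifts $\Pi$-2-functors to
2-superfunctors.
\end{abstract}

\maketitle

\section{Introduction}

\noindent 1.1.
Odd morphisms enter higher representation theory in two ways.
\begin{itemize}
\item They may be present as actual morphisms, at the cost of a sign in the
interchange law. This is so for the super Kac-Moody 2-categories of \cite{BE2}.
\item They may be encoded as even morphisms into a parity shift, at the cost of
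extra coherence data. This is so for the odd categorification of quantum
$\mathfrak{sl}_2$ in \cite{EL}.
\end{itemize}
The main theorem of Brundan and Ellis \cite{BE} compares the two approaches. It
says that a parity shift can be adjoined in a universal way, after which nothing
is lost by discarding the odd morphisms. Our purpose is to give a simpler proof.

\vspace{2mm}
\noindent 1.2.
Fix a commutative ring $\Bbbk$, over which all categories and functors are
linear. As usual, questions of size are settled by fixing a universe. We use the
terminology of \cite{BE}.

A {\em supercategory} $\A$ has $\Z/2$-graded morphism modules, with parities
adding under composition. Its even morphisms form the category
$\underline{\A}$. A {\em superfunctor} is a functor preserving parity. Let
$F,G:\A\to\B$ be superfunctors. A family $x_\lambda:F\lambda\to G\lambda$ of
morphisms of parity $|x|$ is {\em natural at} a homogeneous morphism
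$f:\lambda\to\mu$ if
$$
x_\mu\circ Ff=(-1)^{|x||f|}\,Gf\circ x_\lambda .
$$
The set of such $f$ is closed under composition and inversion. Families that are
natural at all $f$, and their sums, are {\em supernatural transformations}. They
are the morphisms of a supercategory $\cHom(\A,\B)$.

\begin{definition}\label{d1}
(i) A {\em $\Pi$-supercategory} is a supercategory with a superfunctor $\Pi$ to
itself and an odd supernatural isomorphism $\zeta:\Pi\Rightarrow I$.

(ii) A {\em $\Pi$-category} is a category with an endofunctor $\Pi$ and a
natural isomorphism $\xi:\Pi^2\Rightarrow I$ satisfying $\xi\Pi=\Pi\xi$. A
{\em $\Pi$-functor} is a functor $F$ with a natural isomorphism
$\beta_F:\Pi F\Rightarrow F\Pi$ satisfying
$F\xi\circ\beta_F\Pi\circ\Pi\beta_F=\xi F$. Composites and identities are given
by $\beta_{GF}:=G\beta_F\circ\beta_GF$ and $\beta_I:=1$. A natural
transformation $x:F\Rightarrow G$ is {\em $\Pi$-natural} if
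$x\Pi\circ\beta_F=\beta_G\circ\Pi x$.
\end{definition}

Any choice of odd isomorphisms $\zeta_\lambda:\Pi\lambda\to\lambda$, one for
each object, makes a supercategory into a $\Pi$-supercategory: put
$\Pi f:=(-1)^{|f|}\zeta_\mu^{-1}\circ f\circ\zeta_\lambda$ for
$f:\lambda\to\mu$. The {\em $\Pi$-envelope} $\A_\pi$ of a supercategory $\A$ is
an example. It has objects $\Pi^p\lambda$ for $\lambda\in\A$ and $p\in\Z/2$. The
morphisms $f_p^q:\Pi^p\lambda\to\Pi^q\mu$ are copies of the morphisms
$f:\lambda\to\mu$, composed as in $\A$, with $|f_p^q|=|f|+p+q$. We take
$\zeta_{\Pi^p\lambda}:=(1_\lambda)_{p+1}^p$, and identify $\A$ with the full
subcategory on the objects $\Pi^0\lambda$.

A $\Pi$-supercategory $\A$ has an underlying $\Pi$-category
$E\A=(\underline{\A},\Pi,\xi)$, and a superfunctor between
$\Pi$-supercategories has an underlying $\Pi$-functor
$EF=(\underline{F},\beta_F)$. They are defined by
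$\xi_\lambda=-\zeta_\lambda\circ\zeta_{\Pi\lambda}$ and
$F\zeta\circ\beta_F=\zeta F$; the axioms are checked in Section 3.

\begin{theorem}[\cite{BE}]\label{one}
{\rm (i)} For a supercategory $\A$ and a $\Pi$-supercategory $\B$, restriction
$\cHom(\A_\pi,\B)\to\cHom(\A,\B)$ is fully faithful and surjective on objects.

{\rm (ii)} Every $\Pi$-category equals $E\A$ for some $\Pi$-supercategory $\A$.
For $\Pi$-supercategories $\A$ and $\B$, the functor $E$ gives bijections from
superfunctors $\A\to\B$ to $\Pi$-functors $E\A\to E\B$, and from even
supernatural transformations $F\Rightarrow G$ to $\Pi$-natural transformations
$EF\Rightarrow EG$.
\end{theorem}

\noindent 1.3.
The main theorem is the analog one dimension higher. The definitions are
recalled in Sections 2--5. Briefly, a $\Pi$-2-supercategory has 1-morphisms
$\pi_\lambda$ with odd 2-isomorphisms $\pi_\lambda\Rightarrow\unit_\lambda$,
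whereas a $\Pi$-2-category has a central involution $\pi$ whose self-braiding is
$-1$. There are functors
$$
\{\text{2-supercategories}\}\xrightarrow{\;-_\pi\;}
\{\text{$\Pi$-2-supercategories}\}\xrightarrow{\;E\;}
\{\text{$\Pi$-2-categories}\}.
$$

\begin{theorem}[\cite{BE}]\label{two}
The functor $-_\pi$ is left 2-adjoint to the forgetful functor, and $E$ is an
equivalence. More precisely:

{\rm (i)} For a 2-supercategory $\fA$ and a $\Pi$-2-supercategory $\fB$,
restriction $\fHom(\fA_\pi,\fB)\to\fHom(\fA,\fB)$ is surjective on objects and
is an isomorphism on each morphism supercategory.

{\rm (ii)} Every $\Pi$-2-category equals $E\fA$ for some $\Pi$-2-supercategory
$\fA$. For any given source and target, $E$ gives bijections from
2-superfunctors to $\Pi$-2-functors, from 2-natural transformations to
$\Pi$-2-natural transformations, and from even supermodifications to
modifications.
\end{theorem}

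The statement for monoidal supercategories is the case of one object; see
Remark~\ref{monoidal}.

\vspace{2mm}
\noindent 1.4.
The proof in \cite{BE} writes down all of the required structure and then
verifies its axioms. For (ii), horizontal composition is defined in four cases
according to parity. One must then check the super interchange law, and later
the supernaturality of the coherence maps of a lifted 2-functor. For (i), there
are sign computations for interchange, for associativity and for the coherence
maps of an extended 2-superfunctor, followed by the coherence axioms. Several of
these verifications are left to the reader there.

None of them is needed here. We observe that the axioms of a $\Pi$-2-category
say exactly that its left regular representation is an action by
$\Pi$-functors, with $\pi$ acting as $\Pi$. By Theorem~\ref{one}, it is then an
action by superfunctors. These already have odd supernatural transformations
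between them, obeying the super interchange law. So we only have to select a
subset that is closed under the two compositions, which is done in
Lemma~\ref{closure}. The same lemma enlarges the graph of a $\Pi$-2-functor to
the graph of a 2-superfunctor. As for (i), supernatural transformations extend
uniquely to envelopes. Existence supplies the coherence maps, and uniqueness
proves their axioms.

\vspace{2mm}
\noindent 1.5.
Sections 2 and 3 contain the definitions and the two general constructions that
we use. Parts (i) of the theorems are proved in Section 4, and parts (ii) in
Section 5. The only result quoted without proof is the coherence theorem for
ordinary bicategories.

The statements, and the formulae defining $E$, are due to Brundan and Ellis, who
built on \cite[Section 7]{KKO} and \cite{EL}. Our tools are adaptations of
familiar ones. The regular representation is the standard route to
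strictification \cite{JS,Le}, and \cite[Section 2]{BE} invokes that argument for
2-supercategories. Pulling back 2-morphisms and recognizing a homomorphism from
its graph are standard devices. The matrices in Section 5 come from the theory
of orbit categories \cite{CM,A1}, and Theorem~\ref{one}(ii) is a relative of the
duality in \cite{A2}. Lemma~\ref{extend} is an elementary case of density
\cite[Chapter 5]{K}, and we use it in the spirit of \cite{IK}; a related
suggestion of Street is recorded in the introduction to \cite{MPP}. What we have
not seen elsewhere is the use of the regular representation and a closure
argument to produce the odd 2-morphisms and to lift functors.

The closest later work is on monoidal categories enriched in a braided category
\cite{MP,MPP,D}; see also \cite{KYZZ}. The classification theorems of
\cite{MP,MPP,D} allow a much more general base. They concern rigid or closed
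monoidal categories, and proceed by calculating with mates. For monoidal
categories, the inverse of $E$ is also known as fermion condensation \cite{ALW}.
A recent diagrammatic verification of its axioms in the strict case is in
\cite{B}.

The following table locates the results of \cite{BE} in this article. We do not
discuss the $\Z$-graded variant or the odd Temperley-Lieb example from that
paper.
$$
\begin{array}{l|l}
\text{In \cite{BE}}&\text{Here}\\\hline
\text{Theorems 1.9, 4.3, 5.3}&
\text{Theorem~\ref{one}, Corollary~\ref{inverse}}\\
\text{Theorem 4.9, Remark 4.10}&\text{Theorem~\ref{two}(i)}\\
\text{Lemma 5.4, Theorem 5.5, Remark 5.7}&
\text{Theorem~\ref{two}(ii), Corollary~\ref{inverse}}\\
\text{Theorem 1.15}&\text{Remark~\ref{monoidal}}
\end{array}
$$

\section{Supercategories}

The product $\A\boxtimes\B$ of supercategories has pairs as objects and tensor
products as morphism modules, with
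$(v\otimes u)\circ(y\otimes x)=(-1)^{|u||y|}(v\circ y)\otimes(u\circ x)$.

\begin{definition}
(i) A {\em 2-supercategory} $\fA$ has objects $\lambda$, supercategories
$\cHom_\fA(\lambda,\mu)$ of 1- and 2-morphisms, unit 1-morphisms
$\unit_\lambda$, and horizontal composition superfunctors
$$
\cHom_\fA(\mu,\nu)\boxtimes\cHom_\fA(\lambda,\mu)\to\cHom_\fA(\lambda,\nu),
$$
written as juxtaposition. It also has {\em constraints}: even supernatural
isomorphisms $a:(HG)F\Rightarrow H(GF)$, $l:\unit F\Rightarrow F$ and
$r:F\unit\Rightarrow F$ satisfying the pentagon and triangle axioms.
Functoriality of horizontal composition is the {\em super interchange law}
$$
vu\circ yx=(-1)^{|u||y|}(v\circ y)(u\circ x).
$$
We write $F$ also for $1_F$, and drop subscripts that are clear from the
context.

(ii) A {\em 2-superfunctor} $\bR:\fA\to\fB$ consists of a map on objects,
superfunctors on morphism supercategories, even supernatural isomorphisms
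$c:(\bR G)(\bR F)\Rightarrow\bR(GF)$, and even 2-isomorphisms
$i:\unit\Rightarrow\bR\unit$, such that
\begin{gather}
\bR a\circ c\circ c(\bR F)=c\circ(\bR H)c\circ a,\label{assoc}\\
\bR l\circ c\circ i(\bR F)=l,\qquad \bR r\circ c\circ(\bR F)i=r.\label{unital}
\end{gather}
It is {\em strict} if $c$ and $i$ are identities.
\end{definition}

When all 2-morphisms are even, we speak of {\em 2-categories} and
{\em 2-functors}; these are linear bicategories and pseudofunctors. The even
2-morphisms of a 2-supercategory $\fA$ form a 2-category $\underline{\fA}$.

The coherence theorem \cite{MacP} states that, in a bicategory, any two formal
composites of whiskered constraints and their inverses between the same
bracketed words are equal. It applies to $\underline{\fA}$, and the constraints
commute without signs with all 2-morphisms of $\fA$. So we omit brackets and
constraints in the usual way, except where they are the point at issue. This is
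only notation, and $\fA$ is never assumed to be strict.

\begin{definition}
A {\em 2-natural transformation} $(X,x):\bR\Rightarrow\bS$ consists of
1-morphisms $X_\lambda:\bR\lambda\to\bS\lambda$ and even 2-morphisms
$x_F:X_\mu(\bR F)\Rightarrow(\bS F)X_\lambda$, supernatural in
$F:\lambda\to\mu$, such that
\begin{equation}\label{trans}
x_{GF}=cX\circ(\bS G)x_F\circ x_G(\bR F)\circ Xc^{-1},\qquad
x_\unit\circ Xi=iX.
\end{equation}
A {\em supermodification} from $(X,x)$ to $(Y,y)$ is a family
$\alpha_\lambda:X_\lambda\Rightarrow Y_\lambda$ with
\begin{equation}\label{modif}
(\bS F)\alpha_\lambda\circ x_F=y_F\circ\alpha_\mu(\bR F).
\end{equation}
These are the 1- and 2-morphisms of the 2-supercategory $\fHom(\fA,\fB)$, whose
objects are the 2-superfunctors.
\end{definition}

Our first construction enlarges a 2-category by borrowing 2-morphisms from
elsewhere. Let $\fA$ be a 2-category, $\fB$ a 2-supercategory and
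$\bR:\fA\to\underline{\fB}$ a 2-functor. The {\em pullback} $\bR^*\fB$ has the
objects and 1-morphisms of $\fA$, composed as in $\fA$, and
$$
\Hom_{\bR^*\fB}(F,G):=\Hom_\fB(\bR F,\bR G).
$$
Its vertical composition is that of $\fB$, its horizontal composition is
$y*x:=c\circ yx\circ c^{-1}$, and its constraints are $\bR a$, $\bR l$ and
$\bR r$.

\begin{lemma}\label{pull}
The pullback is a 2-supercategory, and $f\mapsto\bR f$ is a strict 2-functor
$\fA\to\underline{\bR^*\fB}$ fixing objects and 1-morphisms. If
$\fA=\underline{\fC}$, then its extensions to strict 2-superfunctors
$\fC\to\bR^*\fB$ are the same as the extensions of $\bR$ to 2-superfunctors
$\fC\to\fB$.
\end{lemma}

\begin{proof}
The operation $*$ is a superfunctor, being the conjugate of one by even
isomorphisms. The 2-morphisms $(w*y)*x$ and $w*(y*x)$ are the conjugates of
$(wy)x$ and $w(yx)$ by $c\circ c(\bR-)$ and $c\circ(\bR-)c$, respectively. By
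(\ref{assoc}), these isomorphisms carry $a$ to $\bR a$, so $\bR a$ is
supernatural. In the same way $\unit*x$ and $x*\unit$ are the conjugates of
$\unit x$ and $x\unit$ by $c\circ i(\bR-)$ and $c\circ(\bR-)i$, so $\bR l$ and
$\bR r$ are supernatural by (\ref{unital}).

Naturality of $c$ at $y\otimes x$ is the equation $\bR(yx)=\bR y*\bR x$. Thus
$f\mapsto\bR f$ preserves both compositions, and carries the pentagon and
triangle identities of $\fA$ to those of $\bR^*\fB$. The same equation, for $x$
and $y$ in $\fC$, gives the last assertion.
\end{proof}

\section{$\Pi$-Supercategories}

In a $\Pi$-supercategory, every morphism $\lambda\to\mu$ has a unique
{\em normal form} $f+\zeta_\mu\circ g$, where $f:\lambda\to\mu$ and
$g:\lambda\to\Pi\mu$ are even. A composite of two normal forms is brought to
normal form by the relations
\begin{equation}\label{rel}
f\circ\zeta_\lambda=\zeta_\mu\circ\Pi f\quad(f:\lambda\to\mu\text{ even}),
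\qquad\zeta_\lambda\circ\zeta_{\Pi\lambda}=-\xi_\lambda.
\end{equation}

\begin{definition}
A {\em $\Pi$-2-supercategory} is a 2-supercategory with 1-morphisms
$\pi_\lambda:\lambda\to\lambda$ and odd 2-isomorphisms
$\zeta_\lambda:\pi_\lambda\Rightarrow\unit_\lambda$. It has even 2-isomorphisms
$\beta_F:\pi F\Rightarrow F\pi$ and $\xi:\pi\pi\Rightarrow\unit$, defined by
\begin{equation}\label{betaxi}
F\zeta\circ\beta_F=\zeta F,\qquad\xi=\zeta\zeta.
\end{equation}
\end{definition}

Again, every 2-morphism $F\Rightarrow G$ has a unique normal form
$f+\zeta G\circ g$ with $f$ and $g$ even. By super interchange,
\begin{equation}\label{square}
\xi=\zeta\circ\pi\zeta=-\zeta\circ\zeta\pi.
\end{equation}
The next lemma is \cite[Lemma 3.2]{BE}. We include the proof, which shows that
$E$ is well defined.

\begin{lemma}\label{axioms}
The family $\beta_F$ is supernatural in $F$, and
\begin{gather}
\beta_{GF}=G\beta_F\circ\beta_GF,\qquad\beta_\unit=1,\label{b1}\\
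\beta_\pi=-1,\label{b2}\\
F\xi\circ\beta_F\pi\circ\pi\beta_F=\xi F.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
Both $F\zeta$ and $\zeta F$ are supernatural in $F$ by super interchange, hence
so is $\beta_F$. The right hand sides in (\ref{b1}) satisfy the defining
equation (\ref{betaxi}), since
$GF\zeta\circ G\beta_F\circ\beta_GF=G\zeta F\circ\beta_GF=\zeta GF$. Equation
(\ref{square}) gives $\pi\zeta=-\zeta\pi$, which is (\ref{b2}). Finally,
$F\zeta\zeta\circ\beta_F\pi\circ\pi\beta_F=\zeta F\zeta\circ\pi\beta_F
=\zeta\zeta F$.
\end{proof}

Note that (\ref{b2}) and (\ref{b3}) with $F=\pi$ imply $\pi\xi=\xi\pi$.

The $\Pi$-supercategories, superfunctors and supernatural transformations form a
$\Pi$-2-supercategory $\piSCAT$, with identity constraints and $\pi:=\Pi$. For
$x:F\Rightarrow H$ and $y:G\Rightarrow K$ one sets
$(yx)_\lambda:=y_{H\lambda}\circ Gx_\lambda$, and the super interchange law
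amounts to the naturality of $y$ at $x_\lambda$. Applied to $\piSCAT$,
Lemma~\ref{axioms} says that $E\A$ is a $\Pi$-category, that $EF$ is a
$\Pi$-functor, that $E$ preserves composites and identities, and that even
supernatural transformations are $\Pi$-natural. It also gives $E\Pi=(\Pi,-1)$.

Here is our second construction.

\begin{lemma}\label{closure}
Let $\fC$ be a $\Pi$-2-supercategory. Let $\fD$ be a sub-2-category of
$\underline{\fC}$ containing all objects and 1-morphisms, as well as all
$a,l,r,\beta_F,\xi$ and their inverses. Then the 2-morphisms
$f+\zeta G\circ g$ with $f,g\in\fD$ form a sub-2-supercategory $\fD[\zeta]$ of
$\fC$. It contains $\zeta^{\pm1}$, and its even part is $\fD$.
\end{lemma}

\begin{proof}
For $f:F\Rightarrow G$ in $\fD$, we have
$$
f\circ\zeta F=\zeta G\circ\pi f,\qquad \zeta G\circ\zeta\pi G=-\xi G,
$$
so $\fD[\zeta]$ is closed under vertical composition. We also have
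$$
(\zeta G)H=\zeta(GH),\qquad H(\zeta G)=\zeta(HG)\circ\beta_H^{-1}G,
$$
so it is closed under whiskering on either side, hence under horizontal
composition. The constraints omitted from these formulae lie in $\fD$. Lastly,
$\zeta=\zeta\unit$ and $\zeta^{-1}=-\zeta\pi\circ\xi^{-1}$.
\end{proof}

\section{Envelopes}

Call a full subcategory $\A$ of a supercategory $\A'$ {\em dense} if every
$\lambda\in\A'$ admits a homogeneous isomorphism
$e_\lambda:\lambda\to\bar\lambda$ with $\bar\lambda\in\A$. We fix such
isomorphisms, taking $e_\lambda=1$ for $\lambda\in\A$. For instance, $\A$ is
dense in $\A_\pi$, with $e_{\Pi^p\lambda}:=(1_\lambda)_p^0$. A
$\boxtimes$-product of dense subcategories is dense, via the isomorphisms
$e\otimes e$.

\begin{lemma}\label{extend}
Let $\A$ be dense in $\A'$, and let $\B$ be a supercategory.
\begin{itemize}
\item[(i)] Let $F:\A\to\B$ be a superfunctor. For each $\lambda\in\A'$, choose
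an isomorphism $e'_\lambda$ in $\B$ of parity $|e_\lambda|$ with target
$F\bar\lambda$, taking $e'_\lambda=1$ for $\lambda\in\A$. Then $F$ has a unique
extension to $\A'$ with $Fe_\lambda=e'_\lambda$.
\item[(ii)] For any superfunctors $F,G:\A'\to\B$, every supernatural
transformation $x:F|_\A\Rightarrow G|_\A$ extends uniquely to $\A'$. Extension
preserves parity and invertibility.
\end{itemize}
\end{lemma}

\begin{proof}
Each morphism $\lambda\to\mu$ in $\A'$ is uniquely of the form
$e_\mu^{-1}\circ f\circ e_\lambda$ with $f$ in $\A$. For (i), it must be sent to
$(e'_\mu)^{-1}\circ Ff\circ e'_\lambda$, and this rule is a superfunctor. For
(ii), we may take $x$ homogeneous. Naturality at $e_\lambda$ forces
$$
x_\lambda=(-1)^{|x||e_\lambda|}(Ge_\lambda)^{-1}\circ x_{\bar\lambda}\circ
Fe_\lambda .
$$
This family is natural at each $e_\lambda$ and at the morphisms of $\A$, hence
everywhere.
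\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}(i)]
Restriction is fully faithful by Lemma~\ref{extend}(ii). By
Lemma~\ref{extend}(i), every $F:\A\to\B$ has an extension $\tilde F$ with
$\tilde Fe_{\Pi^1\lambda}=\zeta_{F\lambda}$.
\end{proof}

\begin{definition}\label{env}
The {\em $\Pi$-envelope} $\fA_\pi$ of a 2-supercategory $\fA$ has the objects
and units of $\fA$, and morphism supercategories $\cHom_\fA(\lambda,\mu)_\pi$.
Horizontal composition is extended from $\fA$ by Lemma~\ref{extend}(i), with
$$
(\Pi^qG)(\Pi^pF):=\Pi^{p+q}(GF),\qquad
e_{\Pi^qG}\,e_{\Pi^pF}:=(-1)^{pq}e_{\Pi^{p+q}(GF)}.
$$
The constraints are extended by Lemma~\ref{extend}(ii). We put
$\pi_\lambda:=\Pi^1\unit_\lambda$ and $\zeta_\lambda:=e_{\pi_\lambda}$.
\end{definition}

The pentagon and triangle axioms are equalities of supernatural transformations
that hold on dense subcategories. Hence they hold everywhere, and $\fA_\pi$ is a
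$\Pi$-2-supercategory.

\begin{remark}
This is the envelope of \cite[Definition 4.4]{BE}; the sign $(-1)^{pq}$ was
inserted only to match it. Indeed, $e\circ x_p^s=x\circ e$, so super interchange
gives $ee\circ y_q^tx_p^s=(-1)^{s(|y|+q+t)+q|x|}\,yx\circ ee$. Therefore
$$
y_q^tx_p^s=(-1)^{q|x|+|y|s+qs+pq}(yx)_{p+q}^{s+t},
$$
which is the formula used there. The constraints acquire no signs, because
$(ee)e$ and $e(ee)$ both equal $(-1)^{pq+ps+qs}e$ when the three factors have
parities $p,q,s$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{two}(i)]
Given $\bR:\fA\to\fB$, extend it to each morphism supercategory of $\fA_\pi$ by
sending $e_{\Pi^1F}$ to $\zeta(\bR F):\pi(\bR F)\Rightarrow\bR F$. Keep $i$, and
extend $c$ by Lemma~\ref{extend}(ii). The axioms (\ref{assoc})--(\ref{unital})
are equalities of supernatural transformations that hold on dense subcategories.
So we have a 2-superfunctor $\tilde\bR$ extending $\bR$.

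Now take any $\bR,\bS:\fA_\pi\to\fB$ and a 2-natural transformation $(X,x)$
between their restrictions. By Lemma~\ref{extend}(ii), $x$ extends uniquely, and
(\ref{trans}) continues to hold by density. Finally, both sides of (\ref{modif})
are supernatural in $F$. So a family $\alpha$ satisfies (\ref{modif}) on
$\fA_\pi$ if and only if it does so on $\fA$.
\end{proof}

For $\bR:\fA\to\fA'$, let $\bR_\pi:\fA_\pi\to\fA'_\pi$ be the extension obtained
in the same way by sending $e_{\Pi^pF}$ to $e_{\Pi^p\bR F}$, and extend
transformations and supermodifications as above. By the uniqueness in
Lemma~\ref{extend}, $-_\pi$ preserves composites and identities. Since $\bR_\pi$
restricts to $\bR$, the restriction in Theorem~\ref{two}(i) is strictly natural
in $\fA$, as it plainly is in $\fB$. This is the asserted 2-adjunction. The
section $\bR\mapsto\tilde\bR$ is an inverse equivalence, and is the one used in
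\cite[Theorem 4.9]{BE}. The same remarks apply to $F\mapsto\tilde F$ in
dimension one.

\section{$\Pi$-Categories}

We begin in dimension one.

\begin{proof}[Proof of Theorem~\ref{one}(ii)]
{\em Objects.} Let $\A$ be a $\Pi$-category. Consider the supercategory with the
same objects, in which a morphism $\lambda\to\mu$ is a $2\times2$ matrix of
morphisms of $\A$, viewed as a map of formal sums
$\lambda\oplus\Pi\lambda\to\mu\oplus\Pi\mu$. Diagonal matrices are even and
antidiagonal ones are odd. Embed $\A$ in it, and define odd morphisms
$\zeta_\lambda:\Pi\lambda\to\lambda$, by
$$
f\mapsto\begin{pmatrix}f&0\\0&\Pi f\end{pmatrix},\qquad
\zeta_\lambda:=\begin{pmatrix}0&-\xi_\lambda\\1_{\Pi\lambda}&0\end{pmatrix}.
$$
The first relation in (\ref{rel}) holds because $\xi$ is natural, and the second
because $\xi\Pi=\Pi\xi$. Hence the morphisms $f+\zeta_\mu\circ g$ with $f,g$ in
$\A$ form a supercategory $\widehat\A$ with even part $\A$. It contains
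$\zeta_\lambda^{-1}=-\zeta_{\Pi\lambda}\circ\xi_\lambda^{-1}$, so it is a
$\Pi$-supercategory, and $E\widehat\A=\A$ by (\ref{rel}).

{\em Functors.} Let $(F,\beta_F):E\A\to E\B$ be a $\Pi$-functor. A superfunctor
lifting it is an extension of $F$ that sends $\zeta_\lambda$ to
$z_\lambda:=\zeta_{F\lambda}\circ(\beta_F)_\lambda^{-1}$. The only candidate is
$f+\zeta_\mu\circ g\mapsto Ff+z_\mu\circ Fg$. This preserves composition
provided that $z$ satisfies the images of the relations (\ref{rel}). The first
holds since $\beta_F$ is natural. For the second, (\ref{rel}) in $\B$ gives
$$
z\circ z\Pi\circ\beta_F\Pi\circ\Pi\beta_F
=z\circ\zeta F\Pi\circ\Pi\beta_F
=z\circ\beta_F\circ\zeta\Pi F
=\zeta F\circ\zeta\Pi F=-\xi F.
$$
Comparing with the axiom for a $\Pi$-functor, we get $z\circ z\Pi=-F\xi$.

{\em Transformations.} Let $F,G:\A\to\B$ be superfunctors. By the normal form, a
natural transformation $x:\underline F\Rightarrow\underline G$ is supernatural
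if and only if $x\circ F\zeta=G\zeta\circ x\Pi$. Since
$$
x\circ F\zeta\circ\beta_F=x\circ\zeta F=\zeta G\circ\Pi x
=G\zeta\circ\beta_G\circ\Pi x,
$$
this is equivalent to $x\Pi\circ\beta_F=\beta_G\circ\Pi x$.
\end{proof}

\begin{definition}
(i) A {\em $\Pi$-2-category} is a 2-category with 1-morphisms
$\pi_\lambda:\lambda\to\lambda$, 2-isomorphisms
$\beta_F:\pi F\Rightarrow F\pi$ natural in $F$, and 2-isomorphisms
$\xi_\lambda:\pi_\lambda\pi_\lambda\Rightarrow\unit_\lambda$, satisfying
(\ref{b1})--(\ref{b3}).

(ii) A {\em $\Pi$-2-functor} is a 2-functor $\bR$ with 2-isomorphisms
$j:\pi_{\bR\lambda}\Rightarrow\bR\pi_\lambda$ such that
\begin{equation}\label{pifun}
\bR\beta_F\circ c\circ j(\bR F)=c\circ(\bR F)j\circ\beta_{\bR F},\qquad
\bR\xi\circ c\circ jj=i\circ\xi.
\end{equation}
For a composite, $j_{\bS\bR}:=\bS j_\bR\circ j_\bS$, just as for $i$.

(iii) A 2-natural transformation $(X,x)$ between $\Pi$-2-functors is
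{\em $\Pi$-2-natural} if $x_\pi\circ Xj\circ\beta_X=jX$.
\end{definition}

By Lemma~\ref{axioms}, a $\Pi$-2-supercategory $\fA$ has an underlying
$\Pi$-2-category $E\fA:=(\underline\fA,\pi,\beta,\xi)$. The pullback explains
the meaning of (\ref{pifun}).

\begin{lemma}\label{meaning}
Let $\fA$ be a $\Pi$-2-category, $\fB$ a $\Pi$-2-supercategory,
$\bR:\fA\to\underline\fB$ a 2-functor, and
$j:\pi_{\bR\lambda}\Rightarrow\bR\pi_\lambda$ a family of even 2-isomorphisms.
Make $\bR^*\fB$ into a $\Pi$-2-supercategory using the 1-morphisms $\pi$ of
$\fA$ and the odd 2-isomorphisms
$$
z:=i\circ\zeta\circ j^{-1}:\bR\pi\Rightarrow\bR\unit.
$$
Let $\beta',\xi'$ be its 2-isomorphisms defined by (\ref{betaxi}). Then
$(\bR,j):\fA\to E\fB$ is a $\Pi$-2-functor if and only if $\beta'=\bR\beta$ and
$\xi'=\bR\xi$.
\end{lemma}

\begin{proof}
By (\ref{unital}) and the definition of $*$,
\begin{align*}
\bR l\circ(z*F)&=l\circ\zeta(\bR F)\circ\big(c\circ j(\bR F)\big)^{-1},\\
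\bR r\circ(F*z)&=r\circ(\bR F)\zeta\circ\big(c\circ(\bR F)j\big)^{-1},\\
\bR l\circ(z*z)&=i\circ\xi\circ(c\circ jj)^{-1}.
\end{align*}
Hence $\beta'_F\circ c\circ j(\bR F)=c\circ(\bR F)j\circ\beta_{\bR F}$ and
$\xi'\circ c\circ jj=i\circ\xi$. Now compare with (\ref{pifun}).
\end{proof}

For a 2-superfunctor $\bR:\fA\to\fB$ between $\Pi$-2-supercategories, define
$E\bR:=(\underline\bR,j)$ by
\begin{equation}\label{j}
\bR\zeta\circ j=i\circ\zeta,
\end{equation}
that is, by $z=\bR\zeta$. The strict 2-superfunctor
$\fA\to\underline\bR^*\fB$ of Lemma~\ref{pull} sends $\zeta$ to $z$, so it
sends $\beta,\xi$ to $\beta',\xi'$. Thus $E\bR$ is a $\Pi$-2-functor. It is
immediate from (\ref{j}) that $E$ preserves composites and identities. On
transformations and even supermodifications, $E$ leaves the data unchanged.

We come to the regular representation.

\begin{lemma}\label{cayley}
For every $\Pi$-2-category $\fA$, there is a $\Pi$-2-functor
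$\bL:\fA\to E(\piSCAT)$ that is injective on each module of 2-morphisms.
\end{lemma}

\begin{proof}
Let $\M_\lambda$ be the disjoint union of the categories
$\cHom_\fA(\kappa,\lambda)$ over all $\kappa$, with only zero morphisms between
different pieces. A 1-morphism $F:\lambda\to\mu$ gives a functor
$L_F:\M_\lambda\to\M_\mu$, $H\mapsto FH$. A 2-morphism $f$ gives a natural
transformation $L_f$ with components $fH$, and is recovered from it by taking
$H=\unit$. With $c:L_GL_F\Rightarrow L_{GF}$ and $i:I\Rightarrow L_\unit$ given
by $a^{-1}$ and $l^{-1}$, this is a 2-functor from $\fA$ to categories, since
(\ref{assoc})--(\ref{unital}) are instances of the coherence theorem.

As $\xi\pi=\pi\xi$, each $\M_\lambda$ is a $\Pi$-category with $\Pi:=L_\pi$ and
$\xi_H:=\xi H$. Define $\beta_{L_F}:\Pi L_F\Rightarrow L_F\Pi$ to have
components $\beta_FH$. Whiskered on the right by $H$, the axioms of $\fA$ become
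the following statements, in the sense of Definition~\ref{d1}.
\begin{itemize}
\item Equation (\ref{b3}) says that $L_F$ is a $\Pi$-functor.
\item Naturality of $\beta$ says that $L_f$ is $\Pi$-natural.
\item Equations (\ref{b1}) say that $c$ and $i$ are $\Pi$-natural.
\item Equation (\ref{b2}) says that $L_\pi$ is the $\Pi$-functor $(\Pi,-1)$.
\end{itemize}
By Theorem~\ref{one}(ii), we may write $\M_\lambda=E\widehat\M_\lambda$, each
$L_F$ lifts uniquely to a superfunctor
$\bL F:\widehat\M_\lambda\to\widehat\M_\mu$, and $L_f$, $c$, $i$ become even
supernatural transformations. Their components have not changed, so they still
form a 2-functor $\bL$. Moreover $\bL\pi=\Pi$, since both lift $(\Pi,-1)$. Take
$j:=1$. The two equations (\ref{pifun}) are then the definitions of
$\beta_{L_F}$ and $\xi_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}(ii)]
{\em Objects.} Let $\fA$ be a $\Pi$-2-category, and take $\bL$ from
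Lemma~\ref{cayley}. By Lemmas~\ref{pull} and~\ref{meaning}, $f\mapsto\bL f$
identifies $\fA$ with a sub-2-category of the even part of the
$\Pi$-2-supercategory $\bL^*(\piSCAT)$, having the same objects, 1-morphisms,
constraints, $\pi$, $\beta$ and $\xi$. By Lemma~\ref{closure},
$\widehat\fA:=\fA[z]$ is a $\Pi$-2-supercategory with $E\widehat\fA=\fA$.

{\em Functors.} Let $\fA,\fB$ be $\Pi$-2-supercategories and
$(\bR,j):E\fA\to E\fB$ a $\Pi$-2-functor. By Lemma~\ref{pull} and (\ref{j}), a
lift is the same as a strict 2-superfunctor $\fA\to\bR^*\fB$ that extends
$f\mapsto\bR f$ and sends $\zeta$ to $z$. The only candidate is
\begin{equation}\label{lift}
f+\zeta G\circ g\;\mapsto\;\bR f+(z*G)\circ\bR g.
\end{equation}
Let $\fC$ have the objects and 1-morphisms common to $\fA$ and $\bR^*\fB$, with
$$
\Hom_\fC(F,G):=\Hom_\fA(F,G)\oplus\Hom_{\bR^*\fB}(F,G)
$$
and componentwise compositions and constraints. It is a $\Pi$-2-supercategory
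via $(\zeta,z)$. By Lemmas~\ref{pull} and~\ref{meaning}, the pairs $(f,\bR f)$
with $f$ even form a sub-2-category $\fD$ to which Lemma~\ref{closure} applies.
But $\fD[(\zeta,z)]$ is exactly the graph of (\ref{lift}). As this graph is
closed under both compositions, (\ref{lift}) is a strict 2-superfunctor.

{\em Transformations.} Let $\bR,\bS:\fA\to\fB$ be 2-superfunctors, and
$(X,x):\underline\bR\Rightarrow\underline\bS$ a 2-natural transformation. We
must show that $x$ is supernatural if and only if $(X,x)$ is $\Pi$-2-natural.
Suppose that $x$ is natural at each $\zeta_\lambda$. For fixed $F$, the four
factors of $x_{GF}$ in (\ref{trans}), viewed as families indexed by $G$, are
then natural at $\zeta$. So $x$ is natural at every $\zeta F$, hence everywhere
by the normal form. Thus supernaturality is equivalent to
$$
(\bS\zeta)X\circ x_\pi=x_\unit\circ X(\bR\zeta).
$$
Compose on the right with the isomorphism $Xj\circ\beta_X$. By (\ref{j}),
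(\ref{trans}) and (\ref{betaxi}), the right hand side becomes
$$
x_\unit\circ Xi\circ X\zeta\circ\beta_X=iX\circ\zeta X=(\bS\zeta)X\circ jX.
$$
Cancelling $(\bS\zeta)X$ leaves $x_\pi\circ Xj\circ\beta_X=jX$, as required.

Finally, (\ref{modif}) involves no 2-morphisms of $\fA$. So an even
supermodification is the same thing as a modification of the underlying
transformations.
\end{proof}

It remains to restate these bijections in the form used in \cite{BE}.

\begin{corollary}\label{inverse}
In either dimension, there is a functor $D$, defined also on transformations and
preserving their compositions, with $E\circ D=I$ and a strictly natural
isomorphism $T:D\circ E\Rightarrow I$. In dimension one, $D$ and $E$ are strict
$\Pi$-2-functors and $T$ is $\Pi$-2-natural.
\end{corollary}

\begin{proof}
Let $D$ be $\A\mapsto\widehat\A$ or $\fA\mapsto\widehat\fA$ on objects, and
inverse to the bijections above on everything else. Let each component of $T$ be
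the unique lift of an identity. All equations expressing functoriality,
invertibility and naturality hold after applying $E$, hence they hold. In
dimension one, the $\Pi$-2-category of $\Pi$-categories has $\pi:=(\Pi,-1)$,
with $\beta$ and $\xi$ as in Definition~\ref{d1}. These data are preserved by
$E$, hence by $D$, so $c$, $i$ and $j$ can all be taken to be identities. The
$\Pi$-2-naturality of $T$ is the equation $\beta_T=1$, which holds because $ET$
is an identity $\Pi$-functor.
\end{proof}

\begin{remark}\label{monoidal}
In general, 2-natural transformations do not satisfy all the axioms for the
2-morphisms of a 2-category \cite[Section 3]{La}. This is why we stated
Theorem~\ref{two} in terms of bijections, which respect every composition that
is defined. No such issue arises for monoidal supercategories, that is,
2-supercategories with one object. There, monoidal natural transformations are
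the 2-natural transformations with $X=\unit$, and $\Pi$-2-naturality reads
$x_\pi\circ j=j$. None of our bijections changes $X$. So they restrict to
monoidal natural transformations, giving \cite[Theorem 1.15]{BE}.
\end{remark}

\begin{remark}
Explicit formulae for $\widehat\fA$ can be read off from the proof of
Lemma~\ref{closure}. For even $f$ and $g$ with appropriate sources and targets,
\begin{align*}
(\zeta H\circ g)\circ(\zeta G\circ f)&=-\xi H\circ\pi g\circ f,\\
(\zeta K\circ g)(\zeta H\circ f)&=\xi KH\circ\pi\beta_K^{-1}H\circ gf.
\end{align*}
The corresponding formulae in Section 5 of the arXiv version of \cite{BE} have
the opposite signs, which amounts to replacing $\xi$ by $-\xi$. The signs above
are the ones forced by $\xi=\zeta\zeta$.
\end{remark}

\end{document}
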